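# A Symmetry Proof of Sequential Pilot Beam Design for Massive MIMO Channel Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main result of Noh, Zoltowski, Sung and Love on greedy pilot design for Gauss-Markov channels. That result identifies transmit eigenvectors as sequentially optimal pilots and shows that they keep all Kalman error covariance matrices diagonal in one basis. A reflection replaces the original Lagrangian analysis, and the covariance update is checked on a single basis vector. With several receive antennas, optimality means stationarity, as it does in the original proof. An exact example shows that it cannot mean local minimality. The companion results on power allocation and block fading are also proved, the first from one scalar inequality.

## I. Introduction

A base station in a massive multiple-input multiple-output (MIMO) system usually has many more antennas than pilot symbols per slot. It must therefore decide which directions of the channel to sound. When the channel is correlated in space and time, the error covariance of a Kalman filter records which directions are still uncertain.

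Kotecha and Sayeed [3] studied training along eigenvectors for quasi-static channels. For Gauss-Markov channels, Noh, Zoltowski, Sung and Love treated the multiple-input single-output (MISO) case in [2] and the MIMO case in [1]. Their main result [1, Propositions 1 and 2] reduces greedy pilot design to a recursion on eigenvalues. The MISO block-fading version also appears in [4] and is used in [5]. It is a generalized Rayleigh quotient problem (see, e.g., [6, Lemma 2]). For scalar measurements, the preservation of eigenvectors is familiar from adaptive compression and sensing [7], [8]. For the MIMO statements we know only the proof in [1]. It expands the cost in Kronecker coordinates, differentiates a Lagrangian, verifies the Karush-Kuhn-Tucker conditions, and then multiplies out the covariance update.

In this paper we avoid these calculations. The key observation is that the reflection which fixes one transmit eigenvector and negates the others leaves the cost unchanged. The cost is then even in every direction orthogonal to that eigenvector, so its derivative there is zero. This is an elementary instance of Palais' principle of symmetric criticality [9], though no result of [9] is needed. We use only the Kalman recursion and the spectral theorem, and all channel covariance matrices may be singular.

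One term needs care. In [1], the MIMO pilot is called *locally optimal*, and the proof identifies this with being a stationary point. We prove that assertion in full, together with the rule for choosing the pilot. The stronger reading, that some transmit eigenvector is a local minimizer of the mean square error (MSE), is false. It can fail at the second step of the algorithm of [1].

Section II sets up the model and Section III gives the results, numbered as in [1]. Section IV provides a test for local minimality, Section V gives the counterexample, and Section VI concludes. The proof of the main result consists of Appendix A and the paragraph following Proposition 2.

**Notation.** $\mathbf A^H$ is the Hermitian transpose, $\otimes$ is the Kronecker product, and $\iota=\sqrt{-1}$. We write $\mathbf A\succeq\mathbf B$ if $\mathbf A-\mathbf B$ is positive semi-definite. The columns of $\mathbf U$ and $\mathbf V$ are $\mathbf u_i$ and $\mathbf v_j$.

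## II. System Model

### A. System Setup

We use the model of [1], with $N_t$ transmit and $N_r$ receive antennas. The vectorized channel and the signal received from a pilot $\mathbf s_k\in\mathbb C^{N_t}$ satisfy

$$
\mathbf h_{k+1}=a\mathbf h_k+\sqrt{1-a^2}\,\mathbf b_k,\qquad
\mathbf y_k=(\mathbf s_k\otimes\mathbf I_{N_r})^H\mathbf h_k+\mathbf w_k, \tag{1}
$$

where $0<a\le1$. The vectors $\mathbf h_1,\mathbf b_k,\mathbf w_k$ are independent, zero-mean and circular Gaussian. The noise $\mathbf w_k$ has covariance $\sigma_w^2\mathbf I$ with $\sigma_w^2>0$. Both $\mathbf h_1$ and $\mathbf b_k$ have covariance $\mathbf R_{\mathbf h}=\mathbf R_t\otimes\mathbf R_r$. Each slot contains $M_p$ pilot symbols followed by data.

### B. Channel Estimation

Write $\mathbf P=\mathbf P_{k|k-1}$ for the prediction error covariance, $\mathbf s=\mathbf s_k$, and $\mathbf S=\mathbf s\otimes\mathbf I_{N_r}$. Starting from $\mathbf P_{1|0}=\mathbf R_{\mathbf h}$, the Kalman recursion [10] is

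$$
\mathbf P_{k|k}=\mathbf P-\mathbf P\mathbf S(\mathbf S^H\mathbf P\mathbf S+\sigma_w^2\mathbf I)^{-1}\mathbf S^H\mathbf P, \tag{2}
$$

$$
\mathbf P_{k+1|k}=a^2\mathbf P_{k|k}+(1-a^2)\mathbf R_{\mathbf h}. \tag{3}
$$

At data times we put $\mathbf s=\mathbf 0$ in (2). The matrices $\mathbf P_{k|k'}$ with $k'<k$ are obtained by iterating (3). By (2), the MSE is $\operatorname{tr}\mathbf P_{k|k}=\operatorname{tr}\mathbf P-J(\mathbf s)$, where

$$
J(\mathbf s)=\operatorname{tr}\bigl[(\mathbf S^H\mathbf P\mathbf S+\sigma_w^2\mathbf I)^{-1}\mathbf S^H\mathbf P^2\mathbf S\bigr]. \tag{4}
$$

Since $\sigma_w^2>0$, $J$ is smooth in the real and imaginary parts of $\mathbf s$.

## III. Pilot Beam Pattern Design

For a pilot power $\rho_p>0$, put

$$
\tau=\frac{\sigma_w^2}{\rho_p},\qquad g(x)=\frac{x^2}{x+\tau}.
$$

The function $g$ is strictly increasing on $[0,\infty)$.

### A. Greedy Sequential Design

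**Problem 1.** With the earlier pilots fixed, minimize $\operatorname{tr}\mathbf P_{k|k}$ over the sphere $\|\mathbf s\|^2=\rho_p$.

A pilot is *stationary* if the derivative of the MSE vanishes there in all directions tangent to this sphere.

**Proposition 1.**

*i) If $N_r=1$, the solutions of Problem 1 are exactly the dominant eigenvectors of $\mathbf P$ with squared norm $\rho_p$.*

*ii) For any $N_r$, suppose that*

$$
\mathbf P=(\mathbf U\otimes\mathbf V)\operatorname{diag}(\boldsymbol\Lambda_1,\dots,\boldsymbol\Lambda_{N_t})(\mathbf U\otimes\mathbf V)^H, \tag{5}
$$

*with $\mathbf U,\mathbf V$ unitary and $\boldsymbol\Lambda_i=\operatorname{diag}(\lambda_{i1},\dots,\lambda_{iN_r})\succeq\mathbf 0$. Then every $\sqrt{\rho_p}\,\mathbf u_i$ is stationary. Among these pilots, the smallest MSE is attained at*

$$
i_k\in\arg\max_i\sum_{j=1}^{N_r}g(\lambda_{ij}). \tag{6}
$$

*Proof:* See Appendix A.

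The next proposition shows that (5) holds at every step, with the same $\mathbf U$ and $\mathbf V$. Take these to be unitary eigenvector matrices of $\mathbf R_t$ and $\mathbf R_r$, and let $r_{ij}$ be the eigenvalue of $\mathbf R_{\mathbf h}$ at $\mathbf u_i\otimes\mathbf v_j$.

**Proposition 2.** *If every pilot has the form $\mathbf s_k=\sqrt{\rho_k}\,\mathbf u_{i_k}$ with $\rho_k\ge0$, then $\mathbf R_{\mathbf h}$ and all $\mathbf P_{k|k'}$, $k'\le k$, are diagonal in the basis $\{\mathbf u_i\otimes\mathbf v_j\}$. Steps (2) and (3) act on the eigenvalues, respectively, by*

$$
\lambda_{i_kj}\mapsto\frac{\sigma_w^2\lambda_{i_kj}}{\rho_k\lambda_{i_kj}+\sigma_w^2},
\qquad
\lambda_{ij}\mapsto a^2\lambda_{ij}+(1-a^2)r_{ij}, \tag{7}
$$

*and step (2) leaves $\lambda_{ij}$ unchanged for $i\ne i_k$.*

*Proof:* The initial matrix $\mathbf R_{\mathbf h}$ is diagonal in this basis, and the claim about (3) is immediate. For (2), let $\mathbf q=\mathbf u_i\otimes\mathbf v_j$ and assume inductively that $\mathbf P\mathbf q=\lambda\mathbf q$. If $i\ne i_k$, then $\mathbf S^H\mathbf q=\mathbf 0$, so $\mathbf P_{k|k}\mathbf q=\lambda\mathbf q$. If $i=i_k$, then $\mathbf S^H\mathbf q=\sqrt{\rho_k}\,\mathbf v_j$ and $\mathbf S\mathbf v_j=\sqrt{\rho_k}\,\mathbf q$. Hence $\mathbf S^H\mathbf P\mathbf S\mathbf v_j=\rho_k\lambda\mathbf v_j$, and

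$$
\mathbf P_{k|k}\mathbf q=\Bigl(\lambda-\frac{\rho_k\lambda^2}{\rho_k\lambda+\sigma_w^2}\Bigr)\mathbf q=\frac{\sigma_w^2\lambda}{\rho_k\lambda+\sigma_w^2}\,\mathbf q.\qquad\blacksquare
$$

Rules (6) and (7), with $\rho_k=\rho_p$, are Algorithm 1 of [1]. As in that algorithm, ties are always resolved by choosing a column of the fixed matrix $\mathbf U$.

### B. Pilot Power Allocation

Keep pilots of the form in Proposition 2 and fix those of the earlier slots. In the current slot, let both the indices and the powers vary, with total power $M_p\rho_p$. Call the MSE after the last pilot of the slot the *terminal MSE*.

**Proposition 3.** *Moving all the power of a direction $\mathbf u_i$ to its last use in the slot never increases the terminal MSE. Some optimal sequence therefore gives each direction positive power only at its last use. If $a<1$ and $\mathbf R_{\mathbf h}\ne\mathbf 0$, every optimal sequence does so.*

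*Proof:* See Appendix B.

For $a=1$ the move leaves the terminal MSE unchanged, so the restriction in the last sentence is needed.

### C. Block-fading Channel Model

Now let $N_r=1$ and let the channel be constant within each slot. Equations (2) and (4) then apply with $\mathbf S$ equal to the $N_t\times M_p$ matrix of the slot's pilots. Assume $M_p\le N_t$ and $\mathbf S^H\mathbf S=\rho_p\mathbf I$.

**Proposition 4.** *The MSE is minimized by taking the columns of $\mathbf S/\sqrt{\rho_p}$ to be orthonormal eigenvectors for the $M_p$ largest eigenvalues of $\mathbf P$.*

*Proof:* See Appendix C.

## IV. Discussion: Stationarity and Local Minimality

A stationary pilot need not be a local minimizer. The following test, which is not used in Section III, decides the matter except in borderline cases. Under (5), define

$$
d_{im}=\sum_{j=1}^{N_r}\frac{\lambda_{mj}+\tau}{\lambda_{ij}+\tau}\bigl(g(\lambda_{mj})-g(\lambda_{ij})\bigr),\qquad m\ne i. \tag{8}
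$$

**Proposition 5.** *In Problem 1, the pilot $\sqrt{\rho_p}\,\mathbf u_i$ is*

*i) a global minimizer if $\boldsymbol\Lambda_i\succeq\boldsymbol\Lambda_m$ for all $m$;*

*ii) a local minimizer if $d_{im}<0$ for all $m\ne i$;*

*iii) not a local minimizer if $d_{im}>0$ for some $m\ne i$.*

*Proof:* See Appendix D.

The condition in i) holds for some $i$ whenever $N_r=1$. It also holds at $k=1$ for every $N_r$, since the blocks are then proportional. The update (7) can destroy this ordering of the blocks.

## V. Numerical Example

Take $N_t=N_r=2$, $M_p\ge2$, $a=\rho_p=\sigma_w^2=1$, and $\mathbf R_t=\mathbf R_r=\operatorname{diag}(2,\tfrac12)$. At $k=1$ the blocks are $\operatorname{diag}(4,1)$ and $\operatorname{diag}(1,\tfrac14)$. Rule (6) selects $\mathbf u_1$, which is globally optimal. By (7), the blocks at $k=2$ are

$$
\boldsymbol\Lambda_1=\operatorname{diag}(\tfrac45,\tfrac12),\qquad
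\boldsymbol\Lambda_2=\operatorname{diag}(1,\tfrac14).
$$

Here $g(1)-g(\tfrac45)=\tfrac{13}{90}$ and $g(\tfrac12)-g(\tfrac14)=\tfrac7{60}$, so

$$
d_{12}=\frac{10}{9}\cdot\frac{13}{90}-\frac56\cdot\frac7{60}=\frac{41}{648}>0,
\qquad
d_{21}=-\frac9{10}\cdot\frac{13}{90}+\frac65\cdot\frac7{60}=\frac1{100}>0.
$$

By Proposition 5, neither column of $\mathbf U$ is a local minimizer. The four eigenvalues of $\mathbf P$ are distinct, so (5) determines these columns up to order and phase.

Both inequalities persist for $a<1$ close to $1$, by continuity. To meet the normalization $\operatorname{tr}\mathbf R_{\mathbf h}=N_tN_r$ of [1], multiply $\mathbf R_t$ and $\mathbf R_r$ by $4/5$ and $\sigma_w^2$ by $16/25$. This only multiplies every MSE by $16/25$.

## VI. Conclusions

The sequential design of [1] follows from a weighted average, a reflection, and the action of the Kalman update on one basis vector. Its pilots are global minimizers at each step in the MISO case and stationary points in the MIMO case. Local minimality in the MIMO case requires a further condition, such as those in Proposition 5.

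## Appendix

### A. Proof of Proposition 1

*i)* This is the usual Rayleigh quotient argument. Let $\mathbf u_i$ be an orthonormal eigenbasis of $\mathbf P$ with eigenvalues $\lambda_i$. For any nonzero $\mathbf s=\sum_ic_i\mathbf u_i$,

$$
\frac{\mathbf s^H\mathbf P^2\mathbf s}{\mathbf s^H(\mathbf P+\tau\mathbf I)\mathbf s}
=\frac{\sum_i|c_i|^2(\lambda_i+\tau)\,g(\lambda_i)}{\sum_i|c_i|^2(\lambda_i+\tau)}. \tag{9}
$$

On the sphere, the left side is $J(\mathbf s)$. The right side is a weighted average of the $g(\lambda_i)$. It is maximal exactly when all the weight lies on the largest eigenvalue.

*ii)* Let $\mathbf s_0=\sqrt{\rho_p}\,\mathbf u_i$ and $\mathbf A=2\mathbf u_i\mathbf u_i^H-\mathbf I$. In the basis $\{\mathbf u_m\otimes\mathbf v_j\}$, the matrix $\mathbf A\otimes\mathbf I$ is diagonal with entries $\pm1$, so it is unitary and commutes with $\mathbf P$. Replacing $\mathbf s$ by $\mathbf A\mathbf s$ replaces $\mathbf S$ by $(\mathbf A\otimes\mathbf I)\mathbf S$, which changes neither $\mathbf S^H\mathbf P\mathbf S$ nor $\mathbf S^H\mathbf P^2\mathbf S$. The same is true of a change of phase. Thus, for real $t$ and $\mathbf z\perp\mathbf u_i$,

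$$
J(\mathbf s_0+t\mathbf z)=J(\mathbf s_0-t\mathbf z),\qquad J(e^{\iota t}\mathbf s_0)=J(\mathbf s_0).
$$

The derivative of $J$ at $\mathbf s_0$ therefore vanishes along every such $\mathbf z$ and along $\iota\mathbf s_0$. These directions span the real tangent space of the sphere, so $\mathbf s_0$ is stationary.

At $\mathbf s_0$ we have $\mathbf S^H\mathbf P^n\mathbf S=\rho_p\mathbf V\boldsymbol\Lambda_i^n\mathbf V^H$ for $n=1,2$. Hence $J(\mathbf s_0)=\sum_jg(\lambda_{ij})$, which gives (6). $\blacksquare$

### B. Proof of Proposition 3

By (7), the move affects only the eigenvalues $\lambda_{ij}$ with the given $i$, and these evolve separately. Fix $j$ and write $\lambda=\lambda_{ij}$, $r=r_{ij}$. If $r=0$, then $\lambda=0$ at all times. Otherwise $0<\lambda\le r$ at all times.

As in the information form of the Kalman filter [10], we work with inverse variances and put $z=r/\lambda-1\ge0$. By (7), a pilot of power $\rho$ along $\mathbf u_i$ adds $r\rho/\sigma_w^2$ to $z$. A prediction step replaces $z$ by

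$$
\phi(z)=\frac{a^2z}{1+(1-a^2)z}.
$$

The map $\phi$ is strictly increasing. Its denominator is nondecreasing and at least $1$, so

$$
\phi(z+c)\le\phi(z)+a^2c\qquad(z,c\ge0). \tag{10}
$$

Number the pilot times of the slot $1,\dots,M_p$, and let $L$ be the last use of $\mathbf u_i$. Let $c_m$ be the amount added to $z$ at time $m$, which is zero when another direction is used. Let $z_m$ be the value after that addition, and let $z_m^0$ be the value that would result if all additions in this slot were omitted. Then $z_1=z_1^0+c_1$, and for $m\ge2$ we have $z_m=\phi(z_{m-1})+c_m$ and $z_m^0=\phi(z_{m-1}^0)$. Induction using (10) gives

$$
z_L\le z_L^0+\sum_{m=1}^La^{2(L-m)}c_m\le z_L^0+\sum_{m=1}^Lc_m. \tag{11}
$$

The right side is exactly the value obtained by spending all the power at time $L$. Only $\phi$ acts after time $L$, so the move cannot decrease the terminal $z$. It therefore cannot increase the terminal $\lambda=r/(1+z)$. Summing over $j$ proves the first claim.

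An optimal sequence exists, because there are finitely many index sequences and the MSE is continuous on the compact set of power vectors. Applying the move to each direction proves the second claim.

Finally, let $a<1$ and $\mathbf R_{\mathbf h}\ne\mathbf 0$. An optimal sequence spends no power on a direction whose $r_{ij}$ all vanish, since redirecting that pilot to a direction with some $r_{ij}>0$ would strictly lower the terminal MSE. For any other direction, positive power before time $L$ makes the last inequality in (11) strict for some $j$. This would contradict optimality. $\blacksquare$

### C. Proof of Proposition 4

We reduce the claim to (9) by the dimension count familiar from the Courant-Fischer theorem. Order the eigenvalues of $\mathbf P$ as $\lambda_1\ge\lambda_2\ge\cdots$, and put $\mathbf Q=\mathbf P+\tau\mathbf I$. Then

$$
J=\operatorname{tr}\bigl[(\mathbf S^H\mathbf Q\mathbf S)^{-1}\mathbf S^H\mathbf P^2\mathbf S\bigr].
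$$

This expression is unchanged when $\mathbf S$ is multiplied on the right by an invertible matrix, so it can be evaluated on any basis of the column space.

Choose nonzero vectors $\mathbf x_{M_p},\dots,\mathbf x_1$ in that space, in this order, such that $\mathbf x_m\perp\mathbf u_1,\dots,\mathbf u_{m-1}$ and $\mathbf x_n^H\mathbf Q\mathbf x_m=0$ for $n>m$. Each choice imposes only $M_p-1$ linear conditions, so it is possible. Since $\mathbf Q$ is positive definite, these vectors form a basis. By (9),

$$
J=\sum_{m=1}^{M_p}\frac{\mathbf x_m^H\mathbf P^2\mathbf x_m}{\mathbf x_m^H\mathbf Q\mathbf x_m}\le\sum_{m=1}^{M_p}g(\lambda_m).
$$

Equality holds for $\mathbf S=\sqrt{\rho_p}\,[\mathbf u_1,\dots,\mathbf u_{M_p}]$. $\blacksquare$

### D. Proof of Proposition 5

Here we use the coordinate form of the cost, as in [1, Appendix A]. For $\mathbf s$ on the sphere, put $p_m=|\mathbf u_m^H\mathbf s|^2/\rho_p$ and $D_j=\sum_mp_m(\lambda_{mj}+\tau)>0$. Since $\sum_mp_m=1$ and $\mathbf S^H\mathbf P^n\mathbf S=\rho_p\mathbf V(\sum_mp_m\boldsymbol\Lambda_m^n)\mathbf V^H$, we have $J(\mathbf s)=\sum_{j,m}p_m\lambda_{mj}^2/D_j$. Therefore

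$$
J(\mathbf s)-J(\sqrt{\rho_p}\,\mathbf u_i)=\sum_{m\ne i}p_m\sum_j\frac{\lambda_{mj}+\tau}{D_j}\bigl(g(\lambda_{mj})-g(\lambda_{ij})\bigr). \tag{12}
$$

Under the condition in i), every term is nonpositive. As $\mathbf s\to\sqrt{\rho_p}\,\mathbf u_i$, the inner sum tends to $d_{im}$, which proves ii). If $d_{im}>0$, then (12) is positive at $\mathbf s=\sqrt{\rho_p}(\mathbf u_i\cos t+\mathbf u_m\sin t)$ for all small $t\ne0$, which proves iii). $\blacksquare$
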